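\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\allowdisplaybreaks
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\X}{{\mathsf X}}
\newcommand{\de}{\,\textnormal{d}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[Moderately interacting Langevin particles]{Moderately interacting Langevin particles: the Vlasov--Benney--Fokker--Planck limit and its Lenard--Balescu correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
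We study $N$ Langevin particles on $\T^d$ whose pair potential shrinks to a Dirac mass on the scale $\eta=N^{-\beta/d}$. For every $d\ge1$ and $\beta<\min\{\frac d{d+2},\frac{3d}{4d+4}\}$ we prove quantitative propagation of chaos in relative entropy towards the kinetic Fokker--Planck equation whose force is proportional to the density gradient. No smallness is assumed: the result holds as long as the limit is smooth and Penrose stable. We then identify the error. It is the sum of a Gaussian term of size $N^{-1/2}$ and a deterministic term of size $(N\eta^{d+1})^{-1}$, which is generated by the spatially inhomogeneous Lenard--Balescu collision operator. In particular, the central limit theorem around the mean-field solution holds for $\beta<d/(2d+2)$, and this exponent is sharp for $d\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

This article gives a microscopic derivation of the Vlasov--Benney--Fokker--Planck equation
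\begin{equation}\label{eq:lim}
\partial_tf+v\cdot\nabla_xf-b\,\nabla_x\rho[f]\cdot\nabla_vf=\mathcal Lf,\qquad f|_{t=0}=f_0,
\end{equation}
and of its first collisional correction. Here $z=(x,v)\in\T^d\times\R^d$, $\T^d=\R^d/\Z^d$, $\rho[f]=\int f\de v$, and $\mathcal Lf=\frac12\Delta_vf+\gamma\diver_v(vf)$ with $\gamma\ge0$. The particles $Z^i=(X^i,U^i)$, $1\le i\le N$, solve
\begin{equation}\label{eq:part}
\de X^i_t=U^i_t\de t,\qquad
\de U^i_t=-\frac1N\sum_{j=1}^N\nabla V^\eta(X^i_t-X^j_t)\de t-\gamma U^i_t\de t+\de B^i_t .
\end{equation}
Their initial states are i.i.d.\ with density $f_0$ and are independent of the independent Brownian motions $B^i$. The potential $V^\eta$ is the periodization of $\eta^{-d}V(\cdot/\eta)$, and $b=\int V$. We use Oelschl\"ager's algebraic scaling $\eta=N^{-\beta/d}$.

System \eqref{eq:part} is the inertial version of the particle model for the viscous porous medium equation. Inertia changes the problem in two ways. First, in the overdamped model the interaction energy dissipates the square of the force, and this closes the estimates. Here there is no such dissipation. The force in \eqref{eq:lim} costs a full derivative in $x$, while the noise returns only two thirds of one. Second, particles with inertia collide. A particle has about $N\eta^{d-1}$ encounters per unit time, and each changes its velocity by about $(N\eta^d)^{-1}$. One therefore expects an additional velocity diffusion of strength
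\[
\delta_N:=\frac1{N\eta^{d+1}} .
\]

\subsection{State of the art}
For first order systems, Oelschl\"ager proved a law of large numbers in the range $\beta<d/(d+2)$ \cite{Oe85} and a fluctuation theorem for $\beta<d/(2d+4)$ \cite{Oe87}. Chen, Holzinger and Huo \cite{CHH} observed that the $L^2$ estimate of \cite{Oe87} closes the relative entropy method of Jabin and Wang \cite{JW}. They obtained propagation of chaos in $L^1$ in the same range. Their paper is the starting point of this one.

For second order systems with a Dirac interaction, Oelschl\"ager \cite{Oe91} treated monokinetic data, for which the limit is a fluid equation. Carrillo, Chen and Nikolaev \cite{CCN} recently derived a kinetic equation with repulsive Dirac potential in dimension one. Much more is known for weaker singularities: see \cite{LP,HLP} for regularized Coulomb forces, \cite{HJMRZ} for moderate interactions with Besov kernels, \cite{BJS,FW} for Coulomb forces with noise, and \cite{DJ,HL} for Coulomb forces without noise. The kernel $\nabla\delta$ lies outside these results.

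Without $\mathcal L$, equation \eqref{eq:lim} is in general ill-posed in Sobolev spaces \cite{BN}. Han-Kwan and Rousset \cite{HR} proved that it is well-posed under the Penrose condition. For \eqref{eq:lim} itself, analytic solutions near the Maxwellian were constructed in \cite{CJK}.

The collision operator of Lenard \cite{Le} and Balescu \cite{Ba} was obtained by Duerinckx \cite{Du} and by Duerinckx and Saint-Raymond \cite{DS} as a correction to the mean-field limit of Newtonian particles. These works concern a fixed smooth potential and spatially homogeneous backgrounds.

\subsection{Aim and structure of the article}
We prove kinetic counterparts of the main theorems of \cite{CHH} and \cite{Oe87}, in every dimension and for large, spatially inhomogeneous data. Theorem \ref{thm:main} derives \eqref{eq:lim} at algebraic scaling. Theorem \ref{thm:fluct} shows that the collisions are described, to leading order and on the whole time interval, by the Lenard--Balescu operator of the local velocity distribution.

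Section \ref{sec:ideas} states the results and explains the method. Section \ref{sec:pde} develops the linear theory and applies it to an intermediate nonlocal equation. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:fluct} in Section \ref{sec:fluct}. The appendix lists the classical results that we use.

\section{Main results and ideas}\label{sec:ideas}

We write $\hat h(k)=\int e^{-ik\cdot x}h(x)\de x$ and $\la v\ra=(1+|v|^2)^{1/2}$. Let $\cS$ be the space of functions on $\T^d\times\R^d$ for which all the norms $\|F\|_{m,n}=\max_{|a|\le m}\|\la v\ra^n\partial^aF\|_\infty$ are finite. The dielectric function of a velocity profile $F(v)$ is
\[
D_F(\lambda,k)=1+\hat V(k)\int_0^\infty e^{-\lambda r}\,r\,\hat F\big(rk/|k|\big)\de r,\qquad \operatorname{Re}\lambda\ge0,\quad k\in\R^d\setminus\{0\}.
\]
We call $F\in\cS$ \emph{Penrose stable} with constant $c_0>0$ if $|D_{F(x,\cdot)}(\lambda,k)|\ge c_0$ for all $x,\lambda,k$.

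\begin{assumption}\label{ass:V}
The potential $V$ is a real, even Schwartz function, and $\eta=N^{-\beta/d}$ with
\[
0<\beta<\beta_*:=\min\Big\{\frac d{d+2},\frac{3d}{4d+4}\Big\}.
\]
\end{assumption}

\begin{assumption}\label{ass:f}
The datum $f_0$ is a probability density, $f\in C([0,T];\cS)$ solves \eqref{eq:lim}, and $f_t$ is Penrose stable with a constant independent of $t\in[0,T]$.
\end{assumption}

By Lemma \ref{lem:inter}, every Penrose stable probability density $f_0\in\cS$ has such a solution for some $T>0$. If $\hat V\ge0$, Penrose's classical criterion covers every $f_0$ that is Gaussian in $v$, with arbitrary smooth density, mean and positive definite covariance. Attractive potentials are allowed whenever the condition holds.

Let $\Pi$ be the path law on $[0,T]$ of the Langevin process with force $-b\nabla\rho[f]$ and initial law $f_0$. Let $\Pi_{N,k}$ be the path law of $(Z^1,\dots,Z^k)$, and $f_{N,k}(t)$ its marginal at time $t$. We denote relative entropy by $\mathcal H$.

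\begin{theorem}[Propagation of chaos]\label{thm:main}
Let Assumptions \ref{ass:V} and \ref{ass:f} hold. For every $\eps>0$ there is $C$ such that, for all $1\le k\le N$,
\[
\sup_{t\le T}\|f_{N,k}(t)-f_t^{\otimes k}\|_{L^1}^2\le2\mathcal H(\Pi_{N,k}\,|\,\Pi^{\otimes k})\le Ck\Big(\frac{N^\eps}{N\eta^{d+2}}+\eta^4\Big).
\]
\end{theorem}

We centre the empirical measure $\mu_t=N^{-1}\sum_i\delta_{Z^i_t}$ at the solution of the intermediate problem
\begin{equation}\label{eq:inter}
\partial_tf^\eta+v\cdot\nabla_xf^\eta-\nabla V^\eta*\rho[f^\eta]\cdot\nabla_vf^\eta=\mathcal Lf^\eta,\qquad f^\eta|_{t=0}=f_0.
\end{equation}
The Lenard--Balescu operator acts on the velocity at each fixed $x$. Its weak form is
\begin{align}\label{eq:LB}
\la Q(F),\phi\ra=-\frac\pi2\int_{\T^d}\!\de x\int_{\R^d}\!\frac{\de k}{(2\pi)^d}&\iint\frac{\hat V(k)^2\,\delta(k\cdot(v-w))}{|D_F(-ik\cdot w/|k|,k)|^2}\;k\cdot\big(\nabla_v\phi(v)-\nabla_v\phi(w)\big)\\
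&\qquad\times k\cdot\big(F(w)\nabla_vF(v)-F(v)\nabla_vF(w)\big)\de v\de w.\nonumber
\end{align}
It vanishes for $d=1$. Given $t\le T$ and $\phi\in C_b^\infty$, let $(\phi_s)_{s\le t}$ solve the dual linearized equation
\begin{equation}\label{eq:dual}
\partial_s\phi_s+v\cdot\nabla_x\phi_s-b\nabla\rho[f_s]\cdot\nabla_v\phi_s+\mathcal L^*\phi_s+b\diver_x\!\int f_s\nabla_v\phi_s\de v=0,\qquad\phi_t=\phi .
\end{equation}
Lemma \ref{lem:dual} shows that this problem is well-posed.

\begin{theorem}[Fluctuations and collisions]\label{thm:fluct}
Let Assumptions \ref{ass:V} and \ref{ass:f} hold, let $t\le T$, and let $\phi\in C^\infty_b$ be real. Then
\[
\la\mu_t-f^\eta_t,\phi\ra=\frac{G_N}{\sqrt N}+\frac{c_t(\phi)+r_N}{N\eta^{d+1}},\qquad c_t(\phi)=\int_0^t\la Q(f_s),\phi_s\ra\de s.
\]
Here $\E r_N^2\to0$, $\E G_N=0$, and $G_N$ converges in law to a centred Gaussian with variance
$\operatorname{Var}_{f_0}(\phi_0)+\int_0^t\la f_s,|\nabla_v\phi_s|^2\ra\de s$.
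\end{theorem}

By duality, $c_t$ is the solution of the linearization of \eqref{eq:lim} with source $Q(f)$ and zero initial datum.

\subsection{Discussion of the convergence rates}
Theorem \ref{thm:fluct} contains three regimes. For $\beta<d/(2d+2)$, the variable $\sqrt N\la\mu_t-f_t^\eta,\phi\ra$ has a centred Gaussian limit. For $\beta=d/(2d+2)$, the limit is Gaussian with mean $c_t(\phi)$. For $d/(2d+2)<\beta<\beta_*$, collisions dominate the sampling error, and $\delta_N^{-1}\la\mu_t-f_t^\eta,\phi\ra\to c_t(\phi)$ in probability.

Since $f^\eta-f=O(\eta^2)$, we also obtain
\[
\la f_{N,1}(t)-f_t,\phi\ra=\delta_N\big(c_t(\phi)+o(1)\big)+O(\eta^2).
\]
The collisional term is the larger one when $d/(d+3)<\beta<\beta_*$. In dimension three this is the interval $(1/2,9/16)$.

The coefficient is nonzero in general. Suppose that $d\ge2$, $\hat V\ge0$, $b>0$, and that $f_0$ is an anisotropic Gaussian in $v$. Then \eqref{eq:LB} gives $\la Q(f_0),\log f_0\ra<0$, so $Q(f_0)\neq0$, while $c_t(\phi)=t\la Q(f_0),\phi\ra+o(t)$ as $t\to0$.

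\begin{remark}[What remains open]
For $d\le2$ we have $\beta_*=d/(d+2)$. This is the whole range in which the variance of the initial force tends to zero. However, the size of $\delta_N$ suggests that \eqref{eq:lim} stays valid in a weaker sense for all $\beta<d/(d+1)$, and that $Q$ enters the limit equation at $\beta=d/(d+1)$. We prove nothing for $\beta\ge\beta_*$.
\end{remark}

\subsection{Main idea of the proofs}
As in \cite{CHH}, the relative entropy is bounded by the mean square error of the force. The new task is to estimate this error. The fluctuation $g=\mu-f^\eta$ is the sum of a noise term, a linear response, and a quadratic term.

The linear response has order zero and is not small. We invert it with the Penrose condition, following the strategy of \cite{HR}, in a calculus of Volterra operators modelled on Piriou's \cite{Pi}.

The quadratic term is controlled by two quantities. Let $a$ be the $\cC^{1/3}$ norm of the potential $V^\eta*\rho[g]$. Let $\omega$ be the largest density fluctuation over phase space cells of size $\eta$ in $x$ and $\eta^{1/3}$ in $v$; the noise erases the effect of finer velocity structure. Up to factors $N^\eps$, we show that
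\[
\omega\lesssim N^{-1/2}\eta^{-2d/3}+a+\eta^{-2/3}a\,\omega,\qquad
a\lesssim N^{-1/2}\eta^{-d/2-1/3}+\eta^{-2/3}a\,\omega .
\]
These inequalities close when both noise terms are much smaller than $\eta^{2/3}$, which is the condition $\beta<\beta_*$. Mild formulations for the empirical measure are used in the same spirit in \cite{FLO,HJMRZ}.

For Theorem \ref{thm:fluct} we evaluate the quadratic term one Fourier mode at a time. Each mode forgets its past quickly, so its time average is deterministic. Its covariance is that of independent particles carrying their polarization clouds. This is a rigorous form of Rostoker's test particle principle \cite{Ro}.

\section{Intermediate nonlocal problem and PDE error estimates}\label{sec:pde}

Throughout, $0\le s<t\le T$ and $\tau=t-s$. Let $\Delta_j=K_j*$, $j\ge0$, be Littlewood--Paley blocks on $\T^d$, and $\|u\|_{\cC^\alpha}=\sup_j2^{j\alpha}\|\Delta_ju\|_\infty$. We set $\rho^\psi[g]=\int\psi g\de v$. The weight $\psi=\psi_t(x,v)$ always lies in a bounded subset of $C_b^\infty$.

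Let $E_t(x)$ be a force that is bounded in $C^\infty(\T^d)$ uniformly in $t$. Let $P_{s,t}$ be the transition operator of
\begin{equation}\label{eq:sde}
\de X=U\de t,\qquad\de U=(E_t(X)-\gamma U)\de t+\de B,
\end{equation}
and let $p(z,z')$ be its transition density, lifted to $\R^{2d}$. Denote by $\Phi_\tau$ the flow of $\dot x=v$, $\dot v=-\gamma v$, and put $|z|_\tau=\tau^{-3/2}|x|+\tau^{-1/2}|v|$. Finally, $\partial_\eta=(\eta\nabla_x,\eta^{1/3}\nabla_v)$.

\begin{lemma}[Semigroup estimates]\label{lem:P}
If $\mathcal D$ is any product of components of
\begin{equation}\label{eq:fields}
\tau^{3/2}\nabla_x,\quad\tau^{1/2}\nabla_v,\quad\tau^{3/2}\nabla_{x'},\quad\tau^{1/2}\nabla_{v'},\quad\nabla_x+\nabla_{x'},\quad\nabla_v+\nabla_{v'}+\tau\nabla_{x'},
\end{equation}
then for every $n$
\begin{equation}\label{eq:kernel}
|\mathcal Dp(z,z')|\le C\tau^{-2d}(1+|z'-\Phi_\tau z|_\tau)^{-n}.
\end{equation}
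Let $|h|_M=\sum_{|a|\le M}\|\la v\ra^n\partial_\eta^ah\|_{L^q}$, where $q\in\{1,\infty\}$ and $n\in\R$. Uniformly in $\eta\in(0,1]$,
\begin{equation}\label{eq:smooth}
|\nabla_x^a\nabla_v^{a'}P_{s,t}\nabla_x^{a''}h|_M\le C\tau^{-(3a+a'+3a'')/2}|h|_M,\qquad|\nabla_vP_{s,t}h|_M\le C\eta^{-1/3}|h|_{M+1}.
\end{equation}
Moreover, $P_{s,t}$ is uniformly bounded on $C_b^\infty$, and $P_{s,t}^*$ on $\cS$.
\end{lemma}

\begin{proof}
We use coupling by change of measure, as in \cite{GW}. Each field in \eqref{eq:fields} is the derivative in a direction $(\zeta,\zeta')=((\chi,\dot\chi)(s),(\chi,\dot\chi)(t))$, where $\chi$ is a polynomial of degree at most three with $\|\chi\|_\infty+\|\dot\chi\|_\infty+\|\ddot\chi\|_{L^2(s,t)}\le C$.

Let $Z$ solve \eqref{eq:sde} with $Z_s=z$. Then $Z+(\chi,\dot\chi)$ solves \eqref{eq:sde} with $\de B$ replaced by $\de B+m\de r$, where $m=\ddot\chi+\gamma\dot\chi+E(X)-E(X+\chi)$. By Girsanov's theorem,
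\[
\int h(z')\,p(z+\zeta,z'+\zeta')\de z'=\E\Big[h(Z_t)\exp\Big(-\int_s^t m\cdot\de B-\frac12\int_s^t|m|^2\de r\Big)\Big].
\]
Take $\chi=\sum_l\lambda_l\chi_l$, with one path for each factor of $\mathcal D$, and differentiate once in each $\lambda_l$ at zero. All $\lambda$-derivatives of $m$ are bounded in $L^2(s,t)$ by constants. Hence $\int h\,\mathcal Dp\de z'=\E[h(Z_t)\Theta]$ with $\E\Theta^2\le C$. Since $E$ is bounded, $|Z_t-\Phi_\tau z|_\tau$ has bounded moments of all orders. Therefore
\[
\int|\mathcal Dp|\,(1+|z'-\Phi_\tau z|_\tau)^n\de z'\le C.
\]
We may add any number of the third and fourth fields to $\mathcal D$, so Sobolev's embedding in the rescaled variable $z'$ gives \eqref{eq:kernel}.

The right side of \eqref{eq:kernel} has bounded integrals in $z$ and in $z'$, also after multiplication by a power of $\la v\ra/\la v'\ra$. This proves the first bound in \eqref{eq:smooth} for $M=0$. If $\tau\ge\eta^{2/3}$, further derivatives $\partial_\eta$ are absorbed by the first two fields. If $\tau<\eta^{2/3}$, we move them onto $h$ with the last two fields, noting that $\eta^{1/3}\tau\le\eta$. The second bound follows from $|P_{s,t}h|_{M+1}\le C|h|_{M+1}$. The last two fields also give the final assertion.
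\end{proof}

For $j\ge1$ we can write $K_j=2^{-j}\diver\tilde K_j$ with a kernel of the same type. Hence \eqref{eq:smooth} with $q=1$ and $n=-d-1$ yields
\begin{equation}\label{eq:block}
\big|\nabla_vP_{s,t}\big(\psi K_j(x_0-\cdot)\big)\big|_M\le C\la\eta2^j\ra^M\min\{\tau^{-1/2},2^{-j}\tau^{-2}\}.
\end{equation}
The integral of this minimum over $\tau$ is at most $C2^{-j/3}$.

We turn to the linear response. Let $\Psi^\nu$ be the usual class of pseudodifferential operators of order $\nu$ on $\T^d$. We use right symbols, defined by
\[
\widehat{Au}(k)=\int a(y,k)e^{-ik\cdot y}u(y)\de y,\qquad k\in2\pi\Z^d.
\]
A family $A(t,s)$ belongs to $\cV^\nu$ if $\tau^nA(t,s)$ is bounded in $\Psi^{1+\nu-n}$ for every real $n\ge0$, uniformly in $s,t,\eta$. It acts by $(Au)_t=\int_0^tA(t,s)u_s\de s$. By Lemma \ref{lem:pdo}, every $A\in\cV^0$ satisfies, for $0<\eps\le1$ and all $\alpha,n$,
\begin{equation}\label{eq:Vmap}
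\|A(t,s)\|_{\cC^\alpha\to\cC^{\alpha-\eps}}\le C\tau^{\eps-1},\qquad
\|\Delta_jA(t,s)\Delta_l\|_{L^\infty\to L^\infty}\le C2^{-n|j-l|}\,2^j\la2^j\tau\ra^{-2}.
\end{equation}
The product has kernel $\int_s^tA(t,r)B(r,s)\de r$. Since $\tau^{n+1}\le C(t-r)^{n+1}+C(r-s)^{n+1}$, we have $\cV^\nu\cV^{\nu'}\subset\cV^{\nu+\nu'}$. Modulo $\cV^{\nu+\nu'-1}$, the symbol of the product is the $r$-integral of the product of the symbols.

Let $F:[0,T]\to\cS$ be Lipschitz and uniformly Penrose stable. Let $\eta\in[0,1]$, with $V^0=b\delta$. Define
\[
A^\psi(t,s)u=\rho^{\psi_t}\big[P^*_{s,t}(\nabla V^\eta*u\cdot\nabla_vF_s)\big],\qquad
L^\psi(t,y;k,w)=\int\frac{\psi_t\,k\cdot\nabla_vF_t(y,v)}{k\cdot(v-w)-i0}\de v .
\]
The function $L^\psi$ is bounded and homogeneous of degree zero in $k$. Moreover,
\begin{equation}\label{eq:DL}
1-\hat V(k)L^1(t,y;k,w)=D_{F_t(y,\cdot)}(-ik\cdot w/|k|,k).
\end{equation}

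\begin{lemma}[Penrose resolvent]\label{lem:R}
We have $A^\psi\in\cV^0$, and $1-A^1$ has an inverse $1+R^1$ with $R^1\in\cV^0$. Put $R^\psi=A^\psi(1+R^1)$. Modulo $\cV^{-1/3}$, the symbol of $R^\psi(t,s)$ is a function $r_0^\psi(t,y;\tau,k)$ defined for all $\tau>0$. For $k\ne0$ it satisfies $|r_0^\psi|+|\nabla_yr_0^\psi|\le C|k|\la\tau k\ra^{-3}$ and
\begin{equation}\label{eq:laplace}
\int_0^\infty r_0^\psi(t,y;\tau,k)\,e^{i\tau k\cdot w}\de\tau=\frac{\hat V(\eta k)L^\psi}{1-\hat V(\eta k)L^1}.
\end{equation}
Each bound depends on $E$ and $F$ only through the Penrose constant and finitely many seminorms of $E$, $F$ and $\partial_tF$.
\end{lemma}

\begin{proof}
\emph{Step 1: the response operator.} The operator $u\mapsto\rho^\psi[P_{s,t}^*(\nabla u\cdot\nabla_vF_s)]$ has symbol $ik\cdot G(y,\tau k)-\diver_yG(y,\tau k)$, where
\[
G(y,\zeta)=\iint\nabla_vF_s(y,v)\,\psi_t(z')\,e^{-i\zeta\cdot(x'-y)/\tau}\,p((y,v),z')\de z'\de v .
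\]
The fifth field in \eqref{eq:fields} annihilates the exponential, and the sixth multiplies it by $-i\zeta$. Derivatives in $\zeta$ produce powers of $(x'-y)/\tau$, which are controlled by \eqref{eq:kernel} and the decay of $F$. Integration by parts therefore shows that $G$ is smooth in $y$ and Schwartz in $\zeta$, uniformly in $s,t$.

Let $G_0(y,\zeta)=\int\psi_t\nabla_vF_t(y,v)e^{-i\zeta\cdot v}\de v$. By \eqref{eq:kernel}, $|G-G_0|\le C\tau^{1/2}\la\zeta\ra$. By interpolation, $G-G_0=O(\tau^{1/3})$ in every seminorm. Convolution with $V^\eta$ is bounded in $\Psi^0$. Hence $A^\psi\in\cV^0$, and modulo $\cV^{-1/3}$ its symbol is
\[
a_0^\psi(t,y;\tau,k)=\hat V(\eta k)\,ik\cdot G_0(y,\tau k).
\]
Direct integration gives $\int_0^\infty a_0^\psi e^{i\tau k\cdot w}\de\tau=\hat V(\eta k)L^\psi$.

\emph{Step 2: frozen coefficients.} We have $a_0^1=|k|\alpha(|k|\tau)$ with $\alpha(r)=-\hat V(\eta k)\,r\hat F_t(y,rk/|k|)$. The Laplace transform of $\alpha$ stays at distance at least $c_0$ from $1$. For every $n$, these kernels form a relatively compact subset of $L^1(\R_+,\la r\ra^n\de r)$. By Lemma \ref{lem:PW}, the solution of $\varrho=\alpha+\alpha*\varrho$ is uniformly bounded in that space.

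The equation then gives $|\varrho(r)|\le C\la r\ra^{-n}$. Differentiating it gives the same decay for the derivatives in $r$, $y$, $k/|k|$ and $\hat V(\eta k)$, and Lipschitz dependence on $t$. Thus $r_0^1=|k|\varrho(|k|\tau)$, cut off near $k=0$, is the symbol of some $R_0\in\cV^0$.

\emph{Step 3: the exact inverse.} Changing the time at which $F$ is frozen within $[s,t]$ produces an error in $\cV^{-1}$. By the product rule, $(1-A^1)(1+R_0)=1-B$ with $B\in\cV^{-1/3}$, and similarly in the opposite order. The norm of $B(t,s)$ on any Sobolev space is at most $C\tau^{-2/3}$, so $\sum_{j\ge1}B^j$ converges there.

Each $B^j$ lies in $\cV^{-j/3}$. Given $n$, the kernel of $\sum_{j\ge J}B^j=B^J(1-B)^{-1}$ is therefore bounded from $H^{-n}$ to $H^n$ once $J$ is large. For $n$ large, this controls any prescribed seminorm. Hence $\sum_{j\ge1}B^j\in\cV^{-1/3}$, and $R^1=R_0$ modulo $\cV^{-1/3}$.

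Finally, $r_0^\psi=a_0^\psi+a_0^\psi*_\tau r_0^1$. Taking Fourier transforms in $\tau$ proves \eqref{eq:laplace}.
\end{proof}

We use the lemma in the following form:
\begin{equation}\label{eq:solve}
g_t=\xi_t+\int_0^tP^*_{s,t}\big(\nabla V^\eta*\rho[g_s]\cdot\nabla_vF_s\big)\de s
\quad\Longrightarrow\quad\rho^\psi[g]=\rho^\psi[\xi]+R^\psi\rho[\xi].
\end{equation}

\begin{lemma}[Well-posedness and PDE error]\label{lem:inter}
For every Penrose stable probability density $f_0\in\cS$, Assumption \ref{ass:f} holds with some $T>0$. Whenever Assumption \ref{ass:f} holds, we have $\sup_{t\le T}\|f^\eta_t-f_t\|_{m,n}\le C_{m,n}\eta^2$ for all $m,n$ and all small $\eta$.
\end{lemma}

\begin{proof}
For fixed $\eta>0$ the kernel is smooth, so \eqref{eq:inter} has a global solution with values in $\cS$. We claim that there are $m_0\ge3$ and $n_0\ge d+1$ with the following property. If $\|f^\eta_t\|_{m_0,n_0}\le C_0$ and $f_t^\eta$ is Penrose stable with constant $c_0$ on an interval $[0,t_1]\subset[0,T]$, then every norm $\|f^\eta_t\|_{m,n}$ is bounded there, independently of $\eta$ and $t_1$.

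Take $E=-\nabla V^\eta*\rho[f^\eta]$ and $F=f^\eta$. Suppose that $\rho[f^\eta]$ is bounded in $C^m$ for some $m\ge m_0$, and let $y(t)=\sup_{s\le t}\|\rho[f^\eta_s]\|_{C^{m+1}}$. Differentiating the stochastic flow of \eqref{eq:sde} gives, for every $n$,
\[
\|f_t^\eta\|_{m-1,n}\le C,\qquad\|f^\eta_t\|_{m,n}\le C(1+y(t)).
\]
For $|a|=m+1$, the function $g=\partial_x^af^\eta$ satisfies \eqref{eq:solve} with
\[
\xi_t=P^*_{0,t}\partial_x^af_0+\int_0^tP_{s,t}^*\diver_vJ_s\de s,\qquad J=-\sum_{0<a'<a}\binom a{a'}\partial^{a'}E\;\partial_x^{a-a'}f^\eta .
\]
Here $\|J_s\|_{0,d+1}\le C(1+y(s))$. By \eqref{eq:block} with $M=0$,
\[
\|\rho[P^*_{s,t}\diver_vJ]\|_{\cC^{1/4}}\le C\tau^{-7/8}\|J\|_{0,d+1}.
\]
Now apply \eqref{eq:Vmap} to $R^1$ with $\alpha=1/4$ and $\eps=1/8$. This single bound determines $m_0$ and $n_0$. We obtain $y(t)\le C+C\int_0^t\tau^{-7/8}y(s)\de s$. Lemma \ref{lem:gron} bounds $y$, and the claim follows by induction on $m$.

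Penrose stability is an open condition for the norm $\|\cdot\|_{3,d+1}$. The claim bounds $\partial_tf^\eta$ in $\cS$, so its hypotheses persist on an interval independent of $\eta$. The Arzel\`a--Ascoli theorem then produces a solution of \eqref{eq:lim}.

Now let $f$ satisfy Assumption \ref{ass:f}. Consider the maximal interval on which $\|f^\eta-f\|_{m_0,n_0}$ is below a small fixed constant. The claim applies there. The difference $g=f^\eta-f$ satisfies \eqref{eq:solve} with $E=-b\nabla\rho[f]$, $F=f^\eta$ and
\[
\xi_t=\int_0^tP_{s,t}^*\big(\nabla(V^\eta*\rho[f_s]-b\rho[f_s])\cdot\nabla_vf^\eta_s\big)\de s .
\]
Since $V$ is even, $\xi=O(\eta^2)$ in $\cS$. Hence $\rho[g]=O(\eta^2)$ in $C^\infty$, and then $g=O(\eta^2)$ in $\cS$. For small $\eta$ the maximal interval is therefore $[0,T]$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

From now on $N$ is large, $F=f^\eta$ and $E=-\nabla V^\eta*\rho[f^\eta]$. By Lemma \ref{lem:inter}, the estimates of Section \ref{sec:pde} hold uniformly in $N$. Set
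\[
g=\mu-f^\eta,\qquad u=V^\eta*\rho[g],\qquad e=-\nabla u .
\]
The force on particle $i$ is $(E+e)(X^i)$. Fix $M=2d+4$ and define
\[
[h]=\sum_{|a|\le M}\|\partial_\eta^ah\|_\infty,\qquad\|h\|_\X=\sum_{|a|\le M}\|\la v\ra^{-d-1}\partial^a_\eta h\|_{L^1},\qquad\|g\|_{\X'}=\sup_{h\in C_b^\infty}\frac{|\la g,h\ra|}{\|h\|_\X}.
\]
Then $\|hh'\|_\X\le C[h]\|h'\|_\X$ and $\|h\|_\X\le C[h]$. The two noise levels are
\[
a_N=N^{-1/2}\eta^{-d/2-1/3},\qquad\omega_N=N^{-1/2}\eta^{-2d/3}.
\]
Since $\beta<\beta_*$, there is $\theta>0$ with $a_N+\omega_N\le\eta^{2/3}N^{-2\theta}$.

We borrow the notation of stochastic domination from random matrix theory. We write $Y\prec a$ if $\|Y\|_{L^p(\mathbb P)}\le C_{p,\eps}N^\eps a$ for all $p<\infty$ and $\eps>0$, uniformly in deterministic parameters such as $t$ and $j$. This relation is preserved by products, deterministic integrals, conditional expectations, and maxima over polynomially many indices.

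For a random distribution $m_t$ on $\T^d$ we write $m=\cO(a)$ if, for some fixed $C$,
\[
\|\Delta_jm_t\|_\infty\prec a\,2^{-j/3}\la\eta2^j\ra^C .
\]
By \eqref{eq:Vmap} and Minkowski's inequality, operators in $\cV^0$ preserve $\cO(a)$. Since $\hat V$ decays rapidly, $m=\cO(a)$ and $m'=\cO(a')$ imply
\begin{equation}\label{eq:Orules}
\|V^\eta*m\|_{\cC^{1/3}}\prec a,\qquad[\nabla V^\eta*m]\prec\eta^{-2/3}a,\qquad\int(\nabla V^\eta*m)\,m'\de x\prec\eta^{-1/3}aa'.
\end{equation}

Introduce the stopping time
\[
\sigma=\inf\{t\le T:\|u_t\|_{\cC^{1/3}}\ge\eta^{2/3}N^{-\theta}\},\qquad\inf\emptyset=\infty.
\]
The total variation of $g$ is at most $2$, so $\|\Delta_ju\|_\infty\le C_n2^{jd}\la\eta2^j\ra^{-n}$ for every $n$. Splitting the sums over $j$ at $2^j=N^\eps/\eta$, with $\eps$ small, gives
\begin{equation}\label{eq:stopped}
\sup_{t<\sigma}[e_t]\le1,\qquad\sum_j2^{j/3}\sup_{t<\sigma}\|\Delta_ju_t\|_\infty\le C\eta^{2/3}N^{-\theta}\log N .
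\end{equation}

The next two lemmas concern the \emph{stopped system}, in which the force is $E+1_{t<\sigma}e$. It agrees with \eqref{eq:part} up to time $\sigma$, and we keep the same notation. It\^o's formula gives
\begin{equation}\label{eq:mild}
g_t=\xi_t+q_t+\int_0^{t\wedge\sigma}P_{s,t}^*(\nabla u_s\cdot\nabla_vf_s^\eta)\de s,
\end{equation}
where
\begin{align*}
\la\xi_t,h\ra&=\la g_0,P_{0,t}h\ra+\frac1N\sum_i\int_0^t\nabla_vP_{s,t}h(Z^i_s)\cdot\de B^i_s,\\
\la q_t,h\ra&=\int_0^{t\wedge\sigma}\la g_s,e_s\cdot\nabla_vP_{s,t}h\ra\de s.
\end{align*}
The stopped force is bounded, so $\mathcal M_n:=\sup_t\la\mu_t,\la v\ra^n\ra\prec1$. We can also write $\la\xi_t,h\ra=\la g_t,h\ra-\int_0^{t\wedge\sigma}\la\mu_s,e_s\cdot\nabla_vP_{s,t}h\ra\de s$. By \eqref{eq:smooth}, this gives the crude pathwise bound
\begin{equation}\label{eq:crude}
|\la\xi_t,h\ra|\le C\mathcal M_n\|\la v\ra^{-n}h\|_\infty .
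\end{equation}

\begin{lemma}[The noise term]\label{lem:noise}
If $h\in C_b^2$ and $\|h\|_\infty+\eta^2\|\nabla h\|_\infty\le H$, then
\begin{equation}\label{eq:noise}
\la\xi_t,h\ra\prec N^{-1/2}\|h\|_{L^2(f_t^\eta)}+N^{-1}H.
\end{equation}
Moreover, $\|\xi_t\|_{\X'}\prec\omega_N$ and $\rho^\psi[\xi]=\cO(a_N)$.
\end{lemma}

\begin{proof}
Fix $l$ particles and remove their bounded drifts $1_{t<\sigma}e$ by Girsanov's theorem. Under the new measure they are independent with law $f_t^\eta$, and the density has bounded moments of all orders. By H\"older's inequality, for $h\ge0$ and $r>1$,
\[
\E\prod_{i\le l}h(Z_t^i)\le C_{l,r}\|h\|^l_{L^r(f_t^\eta)}.
\]
Also $\|h\|_{L^r(f^\eta_t)}\le N^{1-1/r}(\la f^\eta_t,h\ra+N^{-1}\|h\|_\infty)$. Expanding integer powers of $\la\mu_t,h\ra$ and taking $r$ close to $1$, we find
\begin{equation}\label{eq:upper}
\la\mu_t,h\ra\prec\la f_t^\eta,h\ra+N^{-1}\|h\|_\infty\qquad(h\ge0).
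\end{equation}

The martingale in $\la\xi_t,h\ra$ has bracket $N^{-1}\int_0^t\la\mu_s,|\nabla_vP_{s,t}h|^2\ra\de s$. It\^o's isometry for \eqref{eq:sde} and Lemma \ref{lem:P} give
\[
\int_0^t\la f_s^\eta,|\nabla_vP_{s,t}h|^2\ra\de s\le\la f^\eta_t,|h|^2\ra,\qquad\|\nabla_vP_{s,t}h\|_\infty\le CH\min\{\tau^{-1/2},\eta^{-2}\}.
\]
Now \eqref{eq:noise} follows from \eqref{eq:upper} and the Burkholder--Davis--Gundy inequality, together with Rosenthal's inequality for the initial term.

Apply \eqref{eq:noise} to $h=\psi K_j(x_0-\cdot)$ with $2^j\le\eta^{-2}$. By \eqref{eq:crude}, it suffices to take $x_0$ in a grid of polynomial size. This gives
\[
\|\Delta_j\rho^\psi[\xi_t]\|_\infty\prec N^{-1/2}2^{jd/2}\la\eta2^j\ra^{C}.
\]
For $2^j>\eta^{-2}$, the same bound with a larger $C$ follows from \eqref{eq:crude}. Hence $\rho^\psi[\xi]=\cO(a_N)$.

Let $J^\eta$ be the convolution kernel of $(1-\eta^2\Delta_x-\eta^{2/3}\Delta_v)^{-M/2}$. It is the periodized rescaling of a $C^2$ function with exponential decay, and
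\[
\|\xi_t\|_{\X'}\le C\sup_{z_0}\la v_0\ra^{d+1}|\la\xi_t,J^\eta(\cdot-z_0)\ra| .
\]
For each $z_0$, \eqref{eq:noise} bounds the pairing by $\omega_N+\omega_N^2$. On $|v_0|\le N^\eps$ we use a polynomial grid. On $|v_0|>N^\eps$ we use \eqref{eq:crude} with $n$ large.
\end{proof}

\begin{lemma}[Closing the estimates]\label{lem:key}
For every $A$ we have $\mathbb P(\sigma\le T)\le C_AN^{-A}$. Moreover,
\[
\|g_t\|_{\X'}\prec\eta^{2/3}N^{-\theta},\qquad1_{t<\sigma}[e_t]\prec(N\eta^{d+2})^{-1/2},\qquad\rho^\psi[q]=\cO(N^{-\theta}a_N).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:smooth}, used directly or after an integration by parts in $x$,
\[
\Big|\int\nabla\Delta_ju_s\cdot\nabla_vf^\eta_s\;P_{s,t}h\de z\Big|\le C\|\Delta_ju_s\|_\infty\min\{2^j,\tau^{-3/2}\}\|h\|_\X .
\]
The integral of this minimum over $\tau$ is at most $C2^{j/3}$. Also
\begin{equation}\label{eq:quad}
|\la g_s,e_s\cdot\nabla_vP_{s,t}h\ra|\le C\|g_s\|_{\X'}[e_s]\,\|\nabla_vP_{s,t}h\|_\X .
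\end{equation}
Insert these bounds and \eqref{eq:stopped} into \eqref{eq:mild}. We obtain
\[
\|g_t\|_{\X'}\le\|\xi_t\|_{\X'}+C\eta^{2/3}N^{-\theta}\log N+C\int_0^t\tau^{-1/2}\|g_s\|_{\X'}\de s .
\]
All moments are finite, because $\|g_t\|_{\X'}\le C\eta^{-4d/3}\mathcal M_{d+1}$ by Sobolev's embedding. Taking $L^p(\mathbb P)$ norms and applying Lemmas \ref{lem:noise} and \ref{lem:gron} gives the bound on $\|g_t\|_{\X'}$.

Suppose now that $1_{t<\sigma}\rho[g_t]=\cO(a)$. This is trivially true for $a=\eta^{-d-1/3}$. By \eqref{eq:Orules}, $1_{t<\sigma}[e_t]\prec\eta^{-2/3}a$. Then \eqref{eq:quad} and \eqref{eq:block} give $\rho^\psi[q]=\cO(N^{-\theta}a)$. For $t<\sigma$, \eqref{eq:solve} and \eqref{eq:mild} show that
\begin{equation}\label{eq:rep}
\rho^\psi[g]=\rho^\psi[\xi+q]+R^\psi\rho[\xi+q].
\end{equation}
Hence $1_{t<\sigma}\rho[g_t]=\cO(a_N+N^{-\theta}a)$. After a fixed number of iterations we reach $a=a_N$. This proves the bounds on $e$ and $q$, and also
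\[
1_{t<\sigma}\|u_t\|_{\cC^{1/3}}\prec\eta^{2/3}N^{-2\theta}.
\]
At $t=0$ the indicator is not needed, since $g_0=\xi_0$.

The map $t\mapsto u_t\in\cC^{1/3}$ is Lipschitz with constant $C\eta^{-d-2}\mathcal M_1$. Take a time grid of mesh $\eta^{d+3}N^{-2-\theta}$. Suppose that $\sigma\le T$ and $\mathcal M_1\le N$. Then $\|u_t\|_{\cC^{1/3}}\ge\frac12\eta^{2/3}N^{-\theta}$ at $t=0$ or at the last grid point before $\sigma$. Markov's inequality and a union bound show that $\mathbb P(\sigma\le T)=O(N^{-A})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the original system we always have $\|e_t\|_\infty\le C\eta^{-d-1}$. Lemma \ref{lem:key} therefore gives $\E\|e_t\|_\infty^2\le CN^\eps/(N\eta^{d+2})$ for that system. By Lemma \ref{lem:inter}, $\|E_t+b\nabla\rho[f_t]\|_\infty\le C\eta^2$. Girsanov's theorem yields
\[
\mathcal H(\Pi_{N,N}|\Pi^{\otimes N})=\frac12\sum_i\E\int_0^T\big|(e_t+E_t+b\nabla\rho[f_t])(X_t^i)\big|^2\de t\le CN\Big(\frac{N^\eps}{N\eta^{d+2}}+\eta^4\Big).
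\]
Enlarging $C$ covers the finitely many small values of $N$. Lemma \ref{lem:ent} completes the proof.
\end{proof}

\section{Application to fluctuations and collisions}\label{sec:fluct}

Fix $t_*\le T$ and $\phi\in C_b^\infty$. The dual equation for the intermediate problem, in mild form, is
\begin{equation}\label{eq:dualeta}
\phi^\eta_s=P_{s,t_*}\phi+\int_s^{t_*}P_{s,r}w_r\de r,\qquad w_s=V^\eta*\diver_x\!\int f_s^\eta\nabla_v\phi_s^\eta\de v .
\end{equation}
For $\eta=0$, with $f^0=f$, this is \eqref{eq:dual} with terminal time $t_*$.

\begin{lemma}\label{lem:dual}
For small $\eta\ge0$, \eqref{eq:dualeta} has a unique solution that is bounded in $C_b^\infty$. The bounds are uniform in $\eta$, and $\phi^\eta_s\to\phi_s$ locally uniformly with all derivatives in $z$.
\end{lemma}

\begin{proof}
The system is equivalent to
\[
w_s=h_s+\int_s^{t_*}A^1(r,s)^*w_r\de r,\qquad h_s=V^\eta*\diver_x\!\int f_s^\eta\nabla_vP_{s,t_*}\phi\de v.
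\]
By Lemma \ref{lem:R}, its unique solution is $w_s=h_s+\int_s^{t_*}R^1(r,s)^*h_r\de r$, which is bounded in $C^\infty$. Hence $\phi^\eta$ is bounded in $C_b^\infty$, and the equation bounds $\partial_s\phi^\eta$ locally. Convergence follows from compactness and from uniqueness at $\eta=0$.
\end{proof}

\begin{lemma}[The collision term]\label{lem:coll}
Let $\psi_t=\nabla_v\phi^\eta_t$ and $\mathcal J_t=\la g_t,e_t\cdot\psi_t\ra$. Then
\[
\delta_N^{-1}\int_0^{t_*}\mathcal J_t\de t\longrightarrow\int_0^{t_*}\la Q(f_t),\phi_t\ra\de t\qquad\text{in }L^2(\mathbb P).
\]
\end{lemma}

\begin{proof}
Since $|\mathcal J_t|\le C\eta^{-d-1}$, Lemma \ref{lem:key} allows us to work with the stopped system and to disregard the event $\sigma\le T$.

\emph{Step 1: linearization.} We have $\mathcal J=-\int\nabla V^\eta*\rho[g]\cdot\rho^\psi[g]\de x$. Put $Y^\psi=\rho^\psi[\xi]+R^\psi\rho[\xi]$, which is $\cO(a_N)$. The contribution of $q$ to \eqref{eq:rep} is $\cO(N^{-\theta}a_N)$. Since $\eta^{-1/3}a_N^2=\delta_N$, \eqref{eq:Orules} gives
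\begin{equation}\label{eq:modes}
\delta_N^{-1}\mathcal J_t-\eta^{d+1}\sum_{k\in2\pi\Z^d}\hat V(\eta k)(-ik)\cdot\Xi_t(k)\prec N^{-\theta},\qquad\Xi_t(k)=N\,\hat Y^1_t(k)\,\overline{\hat Y^\psi_t(k)} .
\end{equation}
Below we suppress fixed powers of $\la\eta k\ra$, which are harmless in this sum.

Let $\mathsf e_k=e^{-ik\cdot x}$, and let $r^\psi$ be the symbol of $R^\psi$. Then
\begin{equation}\label{eq:Y}
\hat Y_t^\psi(k)=\la\xi_t,\psi_t\mathsf e_k\ra+\int_0^t\la\xi_s,r^\psi(t,s,\cdot,k)\,\mathsf e_k\ra\de s .
\end{equation}
The symbol and all its $y$-derivatives are $O(\la k\ra\la\tau k\ra^{-3})$. Hence $\Xi_t(k)\prec1$, by \eqref{eq:noise} when $|k|\le\eta^{-2}$ and by \eqref{eq:crude} otherwise. Set $\ell=\eta^{1/2}$. We may discard the modes $|k|<\eta^{-9/10}$ and the times $t<2\ell$.

\emph{Step 2: conditional covariances.} Let $(\mathcal F_t)$ be the filtration of the system, and $t_0=t-2\ell$. Let $\bar Z=(\bar X,\bar U)$ solve \eqref{eq:sde} with initial law $f_0$, so that $\bar Z_t$ has law $f^\eta_t$. Take $s,s'\in[t-\ell,t]$, and $h=c\,\mathsf e_k$, $h'=c'\mathsf e_k$ with $c,c'$ bounded in $C_b^\infty$. We claim that
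\begin{equation}\label{eq:cov}
N\,\E\big[\la\xi_s,h\ra\overline{\la\xi_{s'},h'\ra}\,\big|\,\mathcal F_{t_0}\big]-\E\big[h(\bar Z_s)\overline{h'(\bar Z_{s'})}\big]\prec\eta^{2/3}.
\end{equation}

Integration by parts in $x'$ and \eqref{eq:kernel} give $\|P_{t_0,s}h\|_\infty\le C_n(|k|\ell^{3/2})^{-n}\le C_n\eta^{3n/20}$. By \eqref{eq:crude}, the part $\la\xi_{t_0},P_{t_0,s}h\ra$ of $\la\xi_s,h\ra$ is therefore smaller than any power of $N$. The rest is a stochastic integral over $[t_0,s]$. Up to a negligible error, the first term of \eqref{eq:cov} thus equals
\[
\int_{t_0}^{s\wedge s'}\E\big[\la\mu_r,\nabla_vP_{r,s}h\cdot\overline{\nabla_vP_{r,s'}h'}\ra\,\big|\,\mathcal F_{t_0}\big]\de r.
\]
By It\^o's isometry for $\bar Z$, the second term equals the same expression with $f_r^\eta$ in place of $\mu_r$, again up to a negligible error. Now $\|g_r\|_{\X'}\prec\eta^{2/3}$, and \eqref{eq:smooth} gives $[\nabla_vP_{r,s}h]\le C\min\{(s-r)^{-1/2},\eta^{-1/3}\}$. The square of this minimum has integral $O(\log N)$, so the Cauchy--Schwarz inequality proves \eqref{eq:cov}.

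In \eqref{eq:Y}, the times $s<t-\ell$ have total weight $O((|k|\ell)^{-2})=O(\eta^{4/5})$. Consequently
\[
\E[\Xi_t(k)|\mathcal F_{t-2\ell}]-\E\big[y^1\overline{y^\psi}\big]\prec\eta^{2/3},\qquad
y^\psi=\psi_t(\bar Z_t)+\int_0^tr^\psi(t,s,\bar X_s,k)\,e^{ik\cdot(\bar X_t-\bar X_s)}\de s .
\]
The variables $\Xi_t(k)-\E[\Xi_t(k)|\mathcal F_{t-2\ell}]$ are orthogonal at times more than $2\ell$ apart. Their time integral is therefore $O(N^\eps\ell^{1/2})$ in $L^2(\mathbb P)$. After integrating \eqref{eq:modes} in time, we may thus replace $\Xi_t(k)$ by $\E[y^1\overline{y^\psi}]$.

\emph{Step 3: one dressed particle.} We have $\bar X_t-\bar X_s=\tau\bar U_t+O(\tau^{3/2})$ in every $L^p(\mathbb P)$. In $y^\psi$, replace $r^\psi(t,s,\bar X_s,k)$ by $r_0^\psi(t,\bar X_t;\tau,k)$ and the phase by $\tau k\cdot\bar U_t$. Then extend the integral to all $\tau>0$. By Lemma \ref{lem:R}, the three errors are $O(|k|^{-1/3})$, $O(|k|^{-1/2})$ and $O((|k|\ell)^{-2})$ in $L^2(\mathbb P)$. With $\kappa=\eta k$, \eqref{eq:DL} and \eqref{eq:laplace} give
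\[
y^1=\frac1D+o(1),\qquad y^\psi=\psi+\frac{\hat V(\kappa)L^\psi}D+o(1),\qquad D=1-\hat V(\kappa)L^1 ,
\]
where everything is evaluated at $(y,w)=\bar Z_t$.

The sum in \eqref{eq:modes} is real, and it has now become a Riemann sum in $\kappa$. By Lemmas \ref{lem:inter} and \ref{lem:dual}, it converges boundedly to
\[
\int\frac{\de\kappa}{(2\pi)^d}\iint f_t(y,w)\operatorname{Re}\bigg[-\frac{i\hat V}D\,\kappa\cdot\overline{\Big(\psi+\frac{\hat VL^\psi}D\Big)}\bigg]\de y\de w,
\]
where now $F=f$ and $\psi=\nabla_v\phi_t$. Since $\operatorname{Im}(1/D)=\hat V\operatorname{Im}L^1/|D|^2$, the real part equals
\begin{align*}
&\frac{\hat V^2}{|D|^2}\,\kappa\cdot\big(\psi(w)\operatorname{Im}L^1-\operatorname{Im}L^\psi\big)\\
&\qquad=\frac{\pi\hat V^2}{|D|^2}\int\delta(\kappa\cdot(v-w))\;\kappa\cdot\nabla_vf_t(v)\;\kappa\cdot(\psi(w)-\psi(v))\de v .
\end{align*}
The function $D$ depends on $w$ only through $\kappa\cdot w$. Symmetrizing in $v$ and $w$ gives \eqref{eq:LB}.
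\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
Take $t_*=t$. It\^o's formula for \eqref{eq:part}, together with \eqref{eq:inter} and \eqref{eq:dualeta}, gives
\[
\la g_t,\phi\ra=\frac{G_N}{\sqrt N}+\int_0^t\mathcal J_s\de s,\qquad
G_N=\sqrt N\la g_0,\phi_0^\eta\ra+\frac1{\sqrt N}\sum_i\int_0^t\nabla_v\phi_s^\eta(Z_s^i)\cdot\de B^i_s .
\]
Lemma \ref{lem:coll} identifies the integral of $\mathcal J$, and clearly $\E G_N=0$.

The bracket $\Gamma_N=\int_0^t\la\mu_s,|\nabla_v\phi_s^\eta|^2\ra\de s$ is bounded. By Lemmas \ref{lem:inter}, \ref{lem:key} and \ref{lem:dual}, it converges in probability to $\int_0^t\la f_s,|\nabla_v\phi_s|^2\ra\de s$. For real $\lambda$, the exponential martingale and the classical central limit theorem give
\[
\E\, e^{i\lambda G_N+\lambda^2\Gamma_N/2}=\E\, e^{i\lambda\sqrt N\la g_0,\phi_0^\eta\ra}\longrightarrow e^{-\lambda^2\operatorname{Var}_{f_0}(\phi_0)/2}.
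\]
This proves the stated limit of $G_N$.
\end{proof}

\appendix
\section{Useful classical results}

\begin{lemma}[Pseudodifferential calculus, \cite{RT,Ta}]\label{lem:pdo}
Symbols with $|\partial_y^a\partial_k^{a'}a(y,k)|\le C_{a,a'}\la k\ra^{\nu-|a'|}$ define operators in $\Psi^\nu$, and every operator in $\Psi^\nu$ has such a symbol. The class is stable under adjoints. It maps $\cC^\alpha$ to $\cC^{\alpha-\nu}$ and $H^\alpha$ to $H^{\alpha-\nu}$ for all $\alpha\in\R$. Moreover $\Psi^\nu\Psi^{\nu'}\subset\Psi^{\nu+\nu'}$, and symbols multiply modulo $\Psi^{\nu+\nu'-1}$. Each estimate involves finitely many seminorms.
\end{lemma}

\begin{lemma}[Paley--Wiener--Gelfand, {\cite[Chapters 2 and 4]{GLS}}]\label{lem:PW}
Let $n\ge0$ and $\alpha\in L^1(\R_+,\la r\ra^n\de r)$. Suppose that $\int_0^\infty e^{-\lambda r}\alpha(r)\de r\ne1$ for $\operatorname{Re}\lambda\ge0$. Then $\varrho=\alpha+\alpha*\varrho$ has a unique solution in the same space, and it depends continuously on $\alpha$.
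\end{lemma}

\begin{lemma}[Singular Gronwall inequality, {\cite[Section 7.1]{He}}]\label{lem:gron}
Let $0\le\vartheta<1$, and let $y\ge0$ be bounded on $[0,T]$. If $y(t)\le a+C\int_0^t(t-s)^{-\vartheta}y(s)\de s$, then $y\le C'a$, where $C'$ depends only on $C,\vartheta,T$.
\end{lemma}

\begin{lemma}[Entropy inequalities, see {\cite[Appendix A]{CHH}}]\label{lem:ent}
For probability measures, $\|P-P'\|_{L^1}^2\le2\mathcal H(P|P')$. If $P_N$ is exchangeable with marginals $P_{N,k}$, then $\mathcal H(P_{N,k}|P^{\otimes k})\le\frac{2k}N\mathcal H(P_N|P^{\otimes N})$.
\end{lemma}

\end{document}
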